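\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
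\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Global modulating fronts]{Global modulating fronts close to a 1:1 resonant Turing and Turing--Hopf instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two coupled Swift--Hohenberg equations in which a Turing and a Turing--Hopf instability set in together at the same wave number. For this system, Hilder and Kuehn obtained fast-moving pattern interfaces on long but finite time intervals, and they left open whether these interfaces exist for all times. We prove that every heteroclinic orbit between hyperbolic equilibria of their planar amplitude system gives rise to an exact modulating front, which is defined for all times and converges exponentially to exact patterns. The speed can be prescribed unless both equilibria are saddles, in which case a small adjustment suffices. In particular, we obtain the interface between a Turing pattern and a Turing--Hopf wavetrain in the bistable regime. The small divisors caused by the two phase velocities are removed by Dirichlet's approximation theorem. Finally, we give an example in which the front between the Turing pattern and the trivial state fails to exist at a resonant speed.
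\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pattern that is created by a linear instability often spreads in the wake of a front. If two instabilities are present at once, fronts can also separate two different patterns, and then they decide which of the two takes over. Amplitude equations predict such interfaces, but they control the underlying system only for a finite time.

In this paper, we construct the interfaces as exact solutions of the pattern-forming system
\begin{equation}\label{eq:model}
\begin{split}
\partial_t u&=-(1+\partial_x^2)^2u+\eps^2\alpha_1u+f(u,v),\\
\partial_t v&=-(1+\partial_x^2)^2v+c_d\partial_x^3v+\eps^2\alpha_2v+g(u,v),
\end{split}
\end{equation}
which was introduced by Hilder and Kuehn \cite{HK25}. Here $x\in\R$, $0<\eps\ll1$, $\alpha_1,\alpha_2\in\R$ and $c_d\ne0$. The functions $f$ and $g$ are smooth and vanish at the origin together with their first derivatives. The critical modes are the Turing mode $\ee^{\ii x}$ in $u$ and the Turing--Hopf mode $\ee^{\ii(x-c_dt)}$ in $v$. Their phase velocities are $0$ and $c_d$, and their group velocities are $0$ and $c_g=3c_d$.

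Consider a front with speed $c\notin\{0,c_g\}$. To leading order, the moduli $r_1,r_2$ of the two amplitudes depend only on $\zeta=\eps^2(x-ct)$ and satisfy the \emph{radii system}
\begin{equation}\label{eq:radii-intro}
\begin{split}
-c\,\dot r_1&=r_1(\alpha_1+\gamma_{11}'r_1^2+\gamma_{12}'r_2^2),\\
(c_g-c)\,\dot r_2&=r_2(\alpha_2+\gamma_{21}'r_1^2+\gamma_{22}'r_2^2),
\end{split}
\end{equation}
with real coefficients that are defined in Section \ref{sec:amplitude}. Its equilibria are the trivial state $T$, the Turing pattern $ST_A$ on the $r_1$-axis, the Turing--Hopf wavetrain $ST_B$ on the $r_2$-axis and the superposition $NT$. Many heteroclinic orbits between them are found in \cite[Secs.~4 and 5]{HK25}. With the exception of one saddle connection, \cite[Thms.~4.6 and 6.4]{HK25} turn these orbits into solutions of \eqref{eq:model} on a time interval of length $\Ocal(\eps^{-2})$. During this time, the front moves by a distance comparable to its own width. Existence for all times is posed as an open problem in \cite[Sec.~8]{HK25}.

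\subsection{Main results of the paper}

We solve this problem for all heteroclinic orbits between hyperbolic equilibria. We assume no invariant subspaces, no signs of the coefficients and no arithmetic condition on the speed.

\begin{itemize}
\item For every such orbit $r$ and all small $\eps$, the system \eqref{eq:model} has a solution on $\R^2$ with
\begin{align*}
u&=2\eps r_1(\zeta)\cos\big(k_1x+\Phi_1(\zeta)\big)+o(\eps),\\
v&=2\eps r_2(\zeta)\cos\big(k_2x-c_dk_2^3t+\Phi_2(\zeta)\big)+o(\eps)
\end{align*}
uniformly in $(t,x)\in\R^2$, where $k_j=1+o(\eps)$. The solution is time-periodic in the co-moving frame and converges exponentially to exact patterns as $\zeta\to\pm\infty$, see Theorem \ref{thm:main}.
\item If the two equilibria are not both saddles, the speed is exactly $c$, and for almost every $c$ the error is $\Ocal(\eps^2)$. If both are saddles, the speed is $c+o(1)$. This covers the connection between $ST_A$ and $ST_B$ that is excluded in \cite{HK25} even on finite time intervals.
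\item For orbits on a coordinate axis, the speed has to be changed at most at an explicit discrete set of resonant values. This exception cannot be removed, see Theorem \ref{thm:nonexistence}.
\end{itemize}

\runin{Choice of the frequencies}
In the co-moving frame, the two patterns oscillate with frequencies close to $c$ and $c-c_d$. If these are incommensurate, their integer combinations accumulate at the critical frequencies and there is no spectral gap. However, the frequencies can be tuned through the wave numbers, and a change of size $o(\eps)$ does not affect \eqref{eq:radii-intro}. We show that it suffices to place both frequencies on a lattice $\Omega\Z$ for which $\Omega/\eps$ is large. Dirichlet's theorem provides such a lattice for every speed and all small $\eps$.

\runin{Reduction and persistence}
The period of the front may be of order $\eps^{-1}$, so the gap can be as small as a large multiple of $\eps^2$. This is far smaller than the quadratic terms. We therefore use space-time mode filters that annihilate the quadratic interactions and are compatible with exponential weights. The front is then found by a contraction argument, in which the asymptotic phases of the patterns are additional unknowns.

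\subsection{Related results}

Modulating fronts close to a single instability go back to \cite{CE86,EW91}. They were constructed for the Taylor--Couette problem in \cite{HS99} and for hexagonal patterns in \cite{DSSS03,HJ24,HJ26}. In \cite{HJ26}, a rationality condition on the direction of the front is imposed to avoid small divisors. Fronts with speed of order one for a dispersive Swift--Hohenberg equation coupled to a conservation law are obtained in \cite{Hil22} by centre manifold reduction, and the non-resonant case of Theorem \ref{thm:main}(ii) is close to that result. In all of these papers, the ansatz itself makes the front time-periodic in a co-moving frame. We know of no earlier global construction for two patterns with different phase velocities near the onset of instability. Interfaces between Turing patterns and waves were studied formally and numerically in \cite{NOWB02}, where a locking of their speed is reported.

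Several of our tools are borrowed. The use of an $\eps$-dependent gap is due to \cite{EW91}, see also \cite{HS99}. Mode filters for quadratic terms were introduced in \cite{Sch94}, and we use a far-field/core decomposition in the spirit of \cite{LS17}. A dimension count similar to the one behind Theorem \ref{thm:nonexistence} causes the bifurcation failure in \cite{SS01}.

\subsection{Outline}

Section \ref{sec:amplitude} contains the amplitude equations and the exact patterns. In Section \ref{sec:reduction} we reduce \eqref{eq:model} to an equation for the amplitudes, which is solved in Section \ref{sec:persistence}. The main theorem is proved in Section \ref{sec:fronts} and the non-existence result in Section \ref{sec:nonexistence}. Section \ref{sec:discussion} lists the questions that remain open.

\section{Amplitude equations and space-time periodic solutions}\label{sec:amplitude}

\subsection{The co-moving frame}

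We write $\xi=x-ct$, $y=(t,\xi)$, $\zeta=\eps^2\xi$ and $D=(D_t,D_\xi)=-\ii\nabla_y$. A dot denotes $\partial_\zeta$, and products of vectors are taken componentwise. With $(u,v)=\eps W$, the system \eqref{eq:model} becomes
\begin{equation}\label{eq:W}
p_j(D)W_j=H_j(W),\qquad j=1,2,
\end{equation}
where
\begin{gather*}
p_j(\omega,k)=\ii(\omega-\omega_j(k))+(1-k^2)^2,\qquad \omega_1(k)=ck,\qquad \omega_2(k)=ck-c_dk^3,\\
H(W)=\eps N_2(W,W)+\eps^2\big(\alpha W+N_3(W)\big)+\eps^3N_4(W,\eps).
\end{gather*}
Here $N_2$ is symmetric and bilinear, $N_3$ is cubic and $N_4$ is smooth. Bounded distributional solutions of \eqref{eq:W} are smooth by parabolic regularity.

The real zeros of $p_j$ are $\pm\ell_j^0$ with $\ell_j^0=(\omega_j(1),1)$. Since $c_d\neq0$, the vectors $\ell_1^0,\ell_2^0$ are linearly independent. We put $c_j=\omega_j'(1)$, so that $c_1=c$ and $c_2=c-c_g$. For $K\in\R^2$ we define the carrier waves by
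\[
k_j=1+\eps K_j,\qquad \Omega_j=\omega_j(k_j),\qquad \ell_j=(\Omega_j,k_j),\qquad \theta_j=\ell_j\cdot y .
\]
Thus $\theta_1=k_1x$ and $\theta_2=k_2x-c_dk_2^3t$. For $n\in\Z^2$ we abbreviate $n\ell=n_1\ell_1+n_2\ell_2$.

For $z\in\C^2$ and $\vartheta\in\T^2$, let $\Psi_1(z,\vartheta)=2\Re(z\ee^{\ii\vartheta})\in\R^2$. The trigonometric polynomial $N_2(\Psi_1,\Psi_1)$ contains only modes $\ee^{\ii n\cdot\vartheta}$ with $n_1+n_2$ even. Dividing the $n$-th coefficient of its $j$-th component by $p_j(n\ell^0)\ne0$ defines $\Psi_2(z,\vartheta)$. The coefficient of $\ee^{\ii\vartheta_j}$ in the $j$-th component of $2N_2(\Psi_1,\Psi_2)+N_3(\Psi_1)$ has the form $z_j(\gamma_{j1}|z_1|^2+\gamma_{j2}|z_2|^2)$. The numbers $\gamma_{11},\gamma_{12},\gamma_{21},\gamma_{22}\in\C$ do not depend on $c$, and they are called $\gamma_1,\gamma_2,\gamma_7,\gamma_8$ in \cite{HK25}. We write $\gamma'_{jl}=\Re\gamma_{jl}$ and
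\[
\mu_j=\alpha_j-4K_j^2,\qquad \Lambda_j(r)=-c_j^{-1}\big(\mu_j+\gamma_{j1}r_1^2+\gamma_{j2}r_2^2\big),\qquad \Vcal_j(z)=z_j\Lambda_j(|z_1|,|z_2|).
\]
The amplitude equation for fronts is $\dot z=\Vcal(z)$. For $z=r\ee^{\ii\varphi}$ it splits into $\dot\varphi=\Im\Lambda(r)$ and
\begin{equation}\label{eq:radii}
\dot r_j=r_j\Re\Lambda_j(r),\qquad j=1,2,
\end{equation}
which is \eqref{eq:radii-intro} if $K=0$.

From now on we fix reference values $c^*\notin\{0,c_g\}$ and $K^*\in\R^2$, and we take $(\eps,c,K)$ close to $(0,c^*,K^*)$. A star indicates evaluation at $(c^*,K^*)$. Constants $C$ may depend on the reference data, but on no other parameter. We set
\[
\varrho=\eps+|c-c^*|+|\mu-\mu^*|.
\]

\subsection{Space-time periodic solutions}

The asymptotic states of the fronts come from a standard Lyapunov--Schmidt reduction. No small divisors occur here, since $\ell_1^0$ and $\ell_2^0$ generate a discrete lattice.

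\begin{proposition}\label{prop:patterns}
Let $r^\circ\in[0,\infty)^2$ be an equilibrium of the reference system \eqref{eq:radii}, let $I=\{j:r_j^\circ>0\}$, and assume that $(\gamma'_{jl})_{j,l\in I}$ is invertible. Then there are $\tilde r,\psi\in\R^I$ and $\Wcal\in C^2(\T^I,\R^2)$, depending continuously on $(\eps,c,K)$, such that $\Wcal(\theta+\psi\zeta+\phi)$ solves \eqref{eq:W} for every $\phi\in\R^I$. With $\tilde r_j=0$ for $j\notin I$, they satisfy
\[
\|\Wcal-\Psi_1(\tilde r,\cdot)-\eps\Psi_2(\tilde r,\cdot)\|_{C^2}\le C\eps^2,\qquad |\tilde r_j-r_j^\circ|+|\psi_j-\Im\Lambda_j^*(r^\circ)|\le C\varrho\quad(j\in I).
\]
\end{proposition}

\begin{proof}
If $I=\emptyset$, take $\Wcal=0$. Otherwise put $\tilde\ell_j=\ell_j+(0,\eps^2\psi_j)$. The operator $p_j(D)$ multiplies the mode $n\in\Z^I$ of $\Wcal_j$ by $p_j(n\tilde\ell)$. We call the modes $n=\pm e_j$ of the $j$-th component critical.

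For large $(\omega,k)$ we have $|p_j|\ge(|\omega|+k^4)/C$. Together with the independence of $\ell_1^0,\ell_2^0$, this gives $|p_j(n\tilde\ell)|\ge(1+|n|)/C$ on all non-critical modes. The derivatives of $1/p_j(n\tilde\ell)$ with respect to the parameters are $\Ocal((1+|n|)^{-1/4})$. Hence the inverse on the non-critical modes is a $C^1$ function of the parameters, with values in the bounded operators on the algebra $H^4(\T^I)\subset C^2$.

We insert $\Wcal=\Psi_1(\tilde r,\cdot)+\eps V$ with non-critical $V$. By the implicit function theorem, the non-critical part of the equation has a solution $V=\Psi_2(\tilde r,\cdot)+\Ocal(\eps)$ that is $C^1$ in all parameters. Since $N_2(\Psi_1,\Psi_1)$ has no critical modes, the equation for the critical mode $e_j$ can be divided by $\eps^2\tilde r_j$. The result is $C^1$, and at $\eps=0$ it reads
\[
4K_j^2-\ii c_j\psi_j=\alpha_j+\gamma_{j1}\tilde r_1^2+\gamma_{j2}\tilde r_2^2,\qquad j\in I,
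\]
that is, $\ii\psi_j=\Lambda_j(\tilde r)$. The implicit function theorem now determines $(\tilde r,\psi)$.
\end{proof}

The invertibility assumption holds if $r^\circ$ is hyperbolic for the restriction of \eqref{eq:radii} to $\R^J$ for some $J\supset I$. Indeed, the Jacobian is block diagonal, and its $I$-block has the entries $-2c_j^{-1}r_j^\circ\gamma'_{jl}r_l^\circ$.

\subsection{Saddle connections}

In the variables $r_j^2$, the system \eqref{eq:radii} is of Lotka--Volterra type, and its saddle connections are explicit. If $ST_A=(R_1,0)$ and $ST_B=(0,R_2)$ exist and are hyperbolic, then $R_j^2=-\mu_j/\gamma_{jj}'$, and we put
\[
\tau_1=\mu_1+\gamma'_{12}R_2^2,\qquad\tau_2=\mu_2+\gamma_{21}'R_1^2 .
\]
The eigenvalues are $2\mu_1/c_1$ and $-\tau_2/c_2$ at $ST_A$, and $2\mu_2/c_2$ and $-\tau_1/c_1$ at $ST_B$. In both cases the first one belongs to the axis.

\begin{lemma}\label{lem:saddle}
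Let $r$ be a heteroclinic orbit of \eqref{eq:radii} in the open quadrant that connects two hyperbolic saddles. Then these saddles are $ST_A$ and $ST_B$, and
\begin{equation}\label{eq:saddle}
c=\frac{c_g\tau_1}{\tau_1+\tau_2},\qquad r_1^2=R_1^2X_1,\qquad r_2^2=R_2^2(1-X_1),\qquad c_1\dot X_1=-2\tau_1X_1(1-X_1).
\end{equation}
These formulas define a saddle connection for all nearby $\mu$, and its speed is a non-constant rational function of $\mu_1$.
\end{lemma}

\begin{proof}
If $T$ is a saddle, its separatrices lie on the axes, so it is not an end point of $r$. The Jacobian determinant is $2R_1^2\gamma_{11}'\tau_2/(c_1c_2)$ at $ST_A$ and $-4r_1^2\gamma_{11}'\tau_2/(c_1c_2)$ at $NT=(r_1,r_2)$. So these two points are not both saddles, and the same holds for $ST_B$ and $NT$.

With $X_j=r_j^2/R_j^2$, $Z=X_1+X_2-1$ and $\Sigma=\tau_1/c_1+\tau_2/c_2$, we compute
\[
\dot Z=aZ-2\Sigma X_1X_2,\qquad a=2\mu_1X_1/c_1+2\mu_2X_2/c_2 .
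\]
The limits $a(\pm\infty)$ are the eigenvalues along the axes. The orbit leaves and enters transversally to the axes, so $a(-\infty)<0<a(+\infty)$. Hence the integrating factor $\exp(-\int_0^\zeta a)$ decays at both ends. Integration over $\R$ gives $\Sigma=0$, and then $Z\equiv0$. This is \eqref{eq:saddle}, where $\tau_1+\tau_2\ne0$ because $c_g\tau_1\ne0$. Conversely, the arc $Z=0$ is invariant whenever $\Sigma=0$.

Suppose that the speed does not depend on $\mu_1$. Then the linear form $\mu\mapsto\Sigma$ vanishes on a line $\mu_2=\mathrm{const}\neq0$, and so it vanishes identically. This gives $\gamma'_{12}/\gamma'_{22}=c_1/c_2$ and $\tau_1/c_1=\mu_1/c_1-\mu_2/c_2$. As $\mu_1/c_1$ and $\mu_2/c_2$ have opposite signs, both eigenvalues at $ST_B$ then have the same sign, which is a contradiction.
\end{proof}

\section{Mode filters and the reduced equation}\label{sec:reduction}

\subsection{Mode filters}

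For $\omega$ near $\omega_j(1)$, the polynomial $p_j(\omega,\cdot)$ has a simple root $\kappa_j(\omega)$ near $1$, which is analytic in $\omega$. We write $p_j=(k-\kappa_j(\omega))q_j(\omega,k)$. Then $q_j(\ell_j^0)=-\ii c_j$, and Taylor expansion gives
\begin{equation}\label{eq:kappa}
\Im\kappa_j(\omega_j(1)+\sigma)=-\frac{4\sigma^2}{c_j^3}+\Ocal(\sigma^3),\qquad \frac{\ii}{\eps^2}\big(\kappa_j(\Omega_j)-k_j\big)=\frac{4K_j^2}{c_j}+\Ocal(\eps).
\end{equation}
Fix a small $\sigma_0\in(0,|c_d|/4)$ and a real cut-off $\chi_0\in C_c^\infty(-\sigma_0,\sigma_0)$ that equals $1$ near $0$. Let $\beta(k)=\ee^{-k^2}(\sin(\pi k)/\pi k)^2$. We define Fourier multipliers $M_j,\Pi_j,G_j$ by the symbols
\[
\hat M_j=\frac{\chi_0(\omega-\omega_j(1))\,\beta(k-1)}{\beta(\kappa_j(\omega)-1)\,q_j(\omega,\kappa_j(\omega))},\qquad \hat\Pi_j=q_j\hat M_j,\qquad \hat G_j(\ell)=\frac{1-\hat\Pi_j(\ell)-\overline{\hat\Pi_j(-\bar\ell)}}{p_j(\ell)} .
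\]
Given $\eta_1>0$, we call a convolution operator \emph{tame} if its kernel, multiplied by $(1+|y|)\ee^{\eta_1|\xi|}$, is bounded in $L^1(\R^2)$ uniformly in the parameters.

\begin{lemma}\label{lem:filters}
There is an $\eta_1>0$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item The operators $M_j$, $\Pi_j$ and $G_j$ are tame, and $G_j$ is real.
\item $\hat M_j(\ell_j^0)=\ii/c_j$. At all other points $n\ell^0$ with $n\in\Z^2$, the symbols $\hat M_j$ and $\hat\Pi_j$ vanish to second order. If $n_1+n_2$ is even, then $\hat G_j(n\ell^0)=1/p_j(n\ell^0)$.
\item Let $w$ and $\tilde w$ be real, bounded and continuous, with a common period in $t$. Then $p_j(D)w=\tilde w$ if and only if
\begin{equation}\label{eq:split}
w=2\Re Y+G_j\tilde w,\qquad (D_\xi-\kappa_j(D_t))Y=M_j\tilde w
\end{equation}
for a bounded $Y$ with the same period, whose temporal frequencies lie within $\sigma_0$ of $\omega_j(1)$. One can take $Y=\Pi_jw$.
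\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p_j(\ell)=\overline{p_j(-\bar\ell)}$, the symbol $\hat G_j$ equals $1/p_j$ minus $\hat M_j/(k-\kappa_j)$ minus the reflection of the latter term. For small $\eta_1$, all zeros of $p_j$ with $\omega\in\R$ and $|\Im k|\le2\eta_1$ are close to $\pm\ell_j^0$. There the cut-off equals $1$, and the poles cancel.

Thus all three symbols are smooth in $\omega$ and holomorphic in $k$ on this strip. Together with all their derivatives they are $\Ocal((1+|\omega|+|k|^4)^{-1})$, and this bound is square integrable on $\R^2$. We shift the contour to $\Im k=\pm\eta_1$ and apply Plancherel's theorem. It follows that the kernels, multiplied by $(1+|y|)^3\ee^{\eta_1|\xi|}$, are bounded in $L^2$. The Cauchy--Schwarz inequality gives (i).

(ii) If $n_1+n_2\ne1$, then $\beta(k-1)$ has a double zero at $k=n_1+n_2$. If $n_1+n_2=1$ and $n\ne e_j$, then the frequency of $n\ell^0$ differs from $\omega_j(1)$ by at least $|c_d|$, so the cut-off vanishes nearby. The remaining claims follow from the definitions.

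(iii) Use the identities $p_j(D)G_jw=w-2\Re\Pi_jw$ and $(k-\kappa_j)\hat\Pi_j=p_j\hat M_j$. For the converse, apply $q_j(D)$ to the second equation in \eqref{eq:split}, which gives $p_j(D)Y=\Pi_j\tilde w$.
\end{proof}

In every norm used below, translation by $(t',\xi')$ has norm at most $\ee^{\eta_1|\xi'|}$, and multiplication by $\ee^{\ii\ell\cdot y}$ is an isometry for real $\ell$. By the mean value theorem, a tame operator $M$ therefore satisfies
\begin{equation}\label{eq:slow}
\|Mw\|\le C\|w\|,\qquad \|M(a\ee^{\ii\ell\cdot y})-\hat M(\ell)a\ee^{\ii\ell\cdot y}\|\le C\|\nabla a\|.
\end{equation}

\subsection{Admissible parameters and function spaces}

Fix a non-empty set $J\subset\{1,2\}$ of active modes. We look for solutions with temporal period $2\pi/\Omega$.

\begin{definition}\label{def:admissible}
The parameters $(\eps,c,K,\Omega)$ are \emph{$\delta$-admissible} if
\[
0<\eps\le\delta,\qquad |c-c^*|+|K-K^*|\le\delta,\qquad\Omega\ge\eps/\delta,
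\]
and if $\Omega_j\in\Omega\Z$ for $j\in J$, while $\operatorname{dist}(\Omega_j,\Omega\Z)\ge\eps/\delta$ for $j\notin J$.
\end{definition}

In this section and the next, the parameters are $\delta$-admissible and $\delta$ is small. Constants do not depend on $\delta$ or $\Omega$. Note that $\varrho\le C\delta$.

Fix $\eta>0$. Let $\XX$ be the space of triples $(w,w^-,w^+)$ of bounded continuous functions on $\R^2$ with finite norm
\[
\|w\|=\max\Big\{\sup|w|,\ \sup|w^\pm|,\ \sup\ee^{\pm\eta\zeta}|w-w^\pm|\Big\}.
\]
We denote a triple by its first entry and call $w^\pm$ its \emph{far fields}. A single function, such as $\ee^{\ii\theta_j}$, is regarded as a triple with equal entries. All operations act entrywise. The space $\XX$ is a Banach algebra up to a constant factor, and smooth functions act on it as smooth maps with derivatives that are bounded on bounded sets. We also use the norm
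\[
\|w\|_1=\|w\|+(\eps\sqrt\delta)^{-1}\|\nabla w\| .
\]

The triples with vanishing far fields form the space $X$, whose norm is $\sup\ee^{\eta|\zeta|}|w|$. Let $\chi_+(\zeta)$ be smooth, equal to $0$ for $\zeta\le-1$ and equal to $1$ for $\zeta\ge1$, and let $\chi_-=1-\chi_+$. For bounded continuous functions $w^\pm$, let $\Ecal(w^-,w^+)\in\XX$ be the function $\chi_-w^-+\chi_+w^+$ with far fields $w^\pm$. Then $\Pcal w=w-\Ecal(w^-,w^+)$ is a bounded projection of $\XX$ onto $X$, and $\Pcal\Ecal=0$.

\subsection{The reduced equation}

We apply Lemma \ref{lem:filters}(iii) to \eqref{eq:W} with $Y=A_j\ee^{\ii\theta_j}$. The amplitude $A_j$ then has temporal frequencies in the finite set
\[
S_j=\{\sigma\in\Omega\Z-\Omega_j:\ |\Omega_j+\sigma-\omega_j(1)|\le\sigma_0\},
\]
which contains $0$ if and only if $j\in J$. Put $\nu_j(\sigma)=\ii(\kappa_j(\Omega_j+\sigma)-\kappa_j(\Omega_j))$ and $\Tcal_j=\partial_\zeta-\eps^{-2}\nu_j(D_t)$. The equations \eqref{eq:split} become
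\begin{align}
W&=\Psi_1(A,\theta)+\eps V,\qquad V=\eps^{-1}GH(W),\label{eq:V}\\
\Tcal_jA_j&=\frac{\ii}{\eps^2}\Big[(\kappa_j(\Omega_j)-k_j)A_j+\ee^{-\ii\theta_j}M_jH_j(W)\Big].\label{eq:A}
\end{align}

\begin{lemma}\label{lem:reduced}
Let $A$ range over a fixed ball with respect to $\|\cdot\|_1$. Then \eqref{eq:V} has a unique solution with $\|V\|\le1/\eps$, and $\|V\|\le C$. With this solution, the right-hand side of \eqref{eq:A} equals $\Vcal_j(A)+\Rcal_j(A)$, where
\begin{equation}\label{eq:R}
\|\Rcal(A)\|\le C\big(\eps+\eps^{-1}\|\nabla A\|\big),\qquad\|\Rcal(A)-\Rcal(\tilde A)\|\le C\sqrt\delta\,\|A-\tilde A\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi_m=\Psi_m(A,\theta)$. The map $V\mapsto\eps^{-1}GH(\Psi_1+\eps V)$ sends the ball of radius $1/\eps$ into a ball of radius $C$, and its Lipschitz constant is $\Ocal(\eps)$. Its fixed point has the form $V=GN_2(\Psi_1,\Psi_1)+\eps V_1(A)$, where $V_1$ is uniformly bounded and Lipschitz.

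We call a function of $A$ negligible if it satisfies both bounds in \eqref{eq:R}. This property is preserved by tame operators and by multiplication with polynomials in $A$, $\bar A$ and $\ee^{\pm\ii\theta}$. Let $a$ be a monomial in $A,\bar A$ and let $M$ be tame. By \eqref{eq:slow},
\begin{equation}\label{eq:negligible}
\eps^{-1}\big[M(a\ee^{\ii n\cdot\theta})-\hat M(n\ell)a\ee^{\ii n\cdot\theta}\big]\quad\text{is negligible.}
\end{equation}
Since $\ell-\ell^0=\Ocal(\eps)$, Lemma \ref{lem:filters}(ii) shows that $V-\Psi_2$ is negligible. Up to negligible terms, we therefore have
\[
\eps^{-2}H(W)=\eps^{-1}N_2(\Psi_1,\Psi_1)+\big[\alpha\Psi_1+2N_2(\Psi_1,\Psi_2)+N_3(\Psi_1)\big].
\]
Now apply $M_j$. The first term becomes negligible by \eqref{eq:negligible}, because $\hat M_j(n\ell)=\Ocal(\eps^2)$ for $n\ne e_j$. From the bracket, only the mode $\ee^{\ii\theta_j}$ remains, and it is multiplied by $\ii/c_j$. Together with \eqref{eq:kappa}, this proves the claim.
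\end{proof}

By uniqueness, $V$ is $2\pi/\Omega$-periodic in $t$ if $A\ee^{\ii\theta}$ is. Hence every solution of the \emph{reduced equation}
\begin{equation}\label{eq:reduced}
\Tcal A=\Vcal(A)+\Rcal(A),
\end{equation}
with frequencies of $A_j$ in $S_j$, gives a periodic solution of \eqref{eq:W}. If $A_j$ has frequencies in $S_j$, then so has the $j$-th component of the right-hand side.

Let $\langle w\rangle$ denote the mean with respect to $t$, and let $w_\sigma=\langle w\ee^{-\ii\sigma t}\rangle$. The next lemma controls all non-zero frequencies. It is the only place where the lower bound on $\Omega$ is needed.

\begin{lemma}\label{lem:sidebands}
Let $w\in X$ have temporal frequencies in $S_j$. Then $\Tcal_jb=w-\langle w\rangle$ has a unique bounded solution $b=\Kcal_jw$ with frequencies in $S_j\setminus\{0\}$. It lies in $X$, and $\|b\|_1\le C\sqrt\delta\,\|w\|$.
\end{lemma}

\begin{proof}
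Put $d=\eps/\delta\le1$. The elements of $S_j\setminus\{0\}$ are $d$-separated and have modulus at least $d$, whereas $|\Omega_j-\omega_j(1)|\le C\delta d$. For these elements, \eqref{eq:kappa} gives $c_j^3\Re\nu_j(\sigma)\ge\sigma^2$ and $|\nu_j(\sigma)|\le C|\sigma|$.

Assume $c_j>0$; the other case is symmetric. The unique bounded solution is
\[
b(t,\xi)=-\eps^2\int_0^\infty\sum_{\sigma\in S_j\setminus\{0\}}\ee^{\ii\sigma t-\nu_j(\sigma)s}\,w_\sigma(\xi+s)\dd s .
\]
For $m=0,1$, comparison with a Gaussian integral gives
\[
\sum_{\sigma\in S_j\setminus\{0\}}|\sigma|^{2m}\ee^{-2s\Re\nu_j(\sigma)}\le Cs^{-m}(d^2s)^{-1/2}\ee^{-d^2s/C}.
\]
We apply the Cauchy--Schwarz inequality in $\sigma$ and Bessel's inequality, and then integrate in $s$. The weight contributes a factor $\ee^{\eta\eps^2s}=\ee^{\eta\delta^2d^2s}$, which is absorbed for small $\delta$. We obtain
\[
\|b\|\le C\eps^2d^{-2}\|w\|,\qquad\|\partial_tb\|+\|\nu_j(D_t)b\|\le C\eps^2d^{-1}\|w\|.
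\]
Finally, $\partial_\xi b=\nu_j(D_t)b+\eps^2(w-\langle w\rangle)$. Hence $\|b\|\le C\delta^2\|w\|$ and $\|\nabla b\|\le C\eps\delta\|w\|$.
\end{proof}

\section{Persistence of heteroclinic orbits}\label{sec:persistence}

Let $r$ be a heteroclinic orbit of the reference system \eqref{eq:radii} in $[0,\infty)^2$, with $r_j\equiv0$ for $j\notin J$. We assume that its limits $r^\pm=r(\pm\infty)$ are hyperbolic for the restriction of \eqref{eq:radii} to $\R^J$. We choose $\eta>0$ smaller than the moduli of the real parts of their eigenvalues.

\begin{definition}\label{def:front}
An \emph{exact front along $r$} with speed $c$, wave numbers $k_1,k_2$ and accuracy $E$ is a smooth solution $U=(u,v)$ of \eqref{eq:model} on $\R^2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $U$ is periodic in $t$ for fixed $\xi=x-ct$.
\item There are phases $\Phi_j(\zeta)$ with $|\dot\Phi_j-\Im\Lambda_j^*(r)|\le E$ such that
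\[
\sup_{(t,x)\in\R^2}\big|U_j-2\eps r_j(\zeta)\cos(\theta_j+\Phi_j(\zeta))\big|\le\eps E,\qquad j=1,2.
\]
\item There are solutions $U^\pm$ of \eqref{eq:model} such that $U-U^\pm\to0$ exponentially as $\xi\to\pm\infty$, uniformly in $t$. If $r^\pm=0$, then $U^\pm=0$. Otherwise $U^\pm$ is a $2\pi$-periodic function of linear phases $\theta_j+\psi_j^\pm\zeta$, with one phase for each $j$ such that $r_j^\pm>0$.
\end{enumerate}
\end{definition}

We distinguish two cases.
\begin{itemize}
\item[(T)] Either $|J|=1$, or $J=\{1,2\}$ and $r^\pm$ are not both saddles.
\item[(S)] $J=\{1,2\}$ and $r$ is the saddle connection of Lemma \ref{lem:saddle}.
\end{itemize}

\subsection{The linearised amplitude equation}

For $z=\ee^{\ii\varphi}(r+n)$ with $\dot\varphi=\Im\Lambda^*(r)$, the linear part of $\ee^{-\ii\varphi}(\dot z-\Vcal^*(z))$ is
\[
(\Lcal n)_j=\dot n_j-\Re\Lambda_j^*(r)\,n_j-r_j\sum_{l\in J}\partial_l\Lambda^*_j(r)\Re n_l,\qquad j\in J.
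\]
Its real part is $\Lcal_0\Re n$, where $\Lcal_0=\partial_\zeta-\mathsf J(\zeta)$ and $\mathsf J$ is the Jacobian of \eqref{eq:radii} on $\R^J$ along $r$. For $\phi=(\phi^-,\phi^+)\in\R^J\times\R^J$ and $a:\R\to\C^J$ with $a,\dot a\in X$, we put
\[
n[\phi,a]=\ii\chi_-r^-\phi^-+\ii\chi_+r^+\phi^++a .
\]
Then $\Lcal n[\phi,a]\in X$, because $r^\pm\Re\Lambda^*(r^\pm)=0$.

In case (S), the adjoint equation of $\Lcal_0$ has the exponentially decaying solution
\[
\mathsf w=\exp\Big(-\int_0^\zeta\operatorname{tr}\mathsf J\Big)\,(-\dot r_2,\dot r_1).
\]
By \eqref{eq:saddle}, its components have no zeros. We fix $\mathsf v\in C_c^\infty(\R,\R^2)$ with $\int\mathsf w\cdot\mathsf v\dd\zeta=1$ and introduce a further unknown $\Delta\in\R$. In case (T) we set $\mathsf v=0$ and $\Delta=0$.

\begin{lemma}\label{lem:linear}
The map $(\phi,a,\Delta)\mapsto\Lcal n[\phi,a]-\Delta\mathsf v$ has a bounded right inverse on the $t$-independent, $\C^J$-valued functions in $X$. Its range can be defined by finitely many linear conditions on $(\phi,a(0),\Delta)$.
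\end{lemma}

\begin{proof}
The operator $\Lcal_0$ has exponential dichotomies on both half-lines, with rates larger than $\eta$. So $\Lcal_0a=w$ can be solved with decay rate $\eta$ on each half-line, and it remains to match the two solutions at $\zeta=0$, cf.~\cite{Pal84}. In case (T), either $r^-$ is a source or $r^+$ is a sink in $\R^J$. The decaying homogeneous solutions on that side fill $\R^J$, so matching is always possible. In case (S), the decaying homogeneous solutions on both sides are the multiples of $\dot r$. The only solvability condition is then $\int\mathsf w\cdot w=0$, and it is met by the choice of $\Delta$.

Once the real part is known, the imaginary part $m_j=\Im n_j$ has to solve $\dot m_j-\Re\Lambda^*_j(r)m_j=w_j$ with a given $w_j\in X$. If $r_j\equiv0$, this is the $j$-th equation of the real part, which we have already solved for arbitrary data. Otherwise we take $m_j=r_j\int_0^\zeta w_j/r_j$. If $r_j^\pm>0$, then $m_j$ converges to a constant $r_j^\pm\phi_j^\pm$ at rate $\eta$. If $r_j^\pm=0$, then $\Re\Lambda_j^*(r^\pm)$ is an eigenvalue at $r^\pm$ and $r_j\to0$. Hence $\pm\Re\Lambda^*_j(r^\pm)<-\eta$, and $m_j$ decays at rate $\eta$.

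So the map is onto. An element of its kernel is determined by $(\phi,a(0),\Delta)$, and linear conditions on these data define a closed complement.
\end{proof}

\subsection{The nonlinear problem}

\begin{theorem}\label{thm:persistence}
There are $\delta_0,C>0$ such that the following holds for $\delta\le\delta_0$ and all $\delta$-admissible parameters.

In case \textup{(T)}, there is an exact front along $r$ with speed $c$, wave numbers $k_j$, period $2\pi/\Omega$ and accuracy $C\varrho$.

In case \textup{(S)}, such a front exists if a real number $\Delta$ vanishes. For fixed $\eps$, $\delta$ and $c=c^*$, this number depends continuously on the admissible $(K,\Omega)$, and
\begin{equation}\label{eq:melnikov}
\Big|\Delta-\sum_{j=1,2}\mathsf m_j(\mu_j-\mu_j^*)\Big|\le C(\eps+\delta^{1/4}\varrho),\qquad\mathsf m_j=\frac1{c_j^*}\int_\R\mathsf w_jr_j\dd\zeta\ne0 .
\end{equation}
\end{theorem}

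\begin{proof}
\emph{Step 1: the far fields.} Proposition \ref{prop:patterns}, applied to $r^\pm$, provides $\Wcal^\pm$, $\tilde r^\pm$ and $\psi^\pm$. If $r_j^\pm=0$, we set $\psi_j^\pm=\Im\Lambda_j^*(r^\pm)$. The corresponding solutions are $2\pi/\Omega$-periodic in $t$, since $\Omega_j\in\Omega\Z$ for $j\in J$. By Lemma \ref{lem:filters}(iii) and the uniqueness in Lemma \ref{lem:reduced}, their amplitudes
\[
A_j^\pm[\phi]=\ee^{-\ii\theta_j}\Pi_j\big[\Wcal_j^\pm(\theta+\psi^\pm\zeta+\phi)\big]
\]
solve \eqref{eq:reduced} exactly. We have $\hat\Pi_j(\Omega_j,\kappa_j(\Omega_j))=1$ and $k_j+\eps^2\psi^\pm_j-\kappa_j(\Omega_j)=\Ocal(\eps^2)$. With Lemma \ref{lem:filters}(ii), this gives
\begin{equation}\label{eq:far}
A_j^\pm[\phi]=\tilde r_j^\pm\ee^{\ii(\psi_j^\pm\zeta+\phi_j)}+\Ocal(\eps^2).
\end{equation}
The error bound also holds after applying $\nabla$, $\partial_\phi$ or $\nabla\partial_\phi$.

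\emph{Step 2: the ansatz.} Define
\[
\Phi=\int_0^\zeta\Im\Lambda^*(r)\dd\zeta'+\sum_\pm\chi_\pm\,\big(\psi^\pm-\Im\Lambda^*(r^\pm)\big)\zeta .
\]
There are constants $\varphi^\pm$, independent of the parameters, such that $\Phi-\psi^\pm\zeta-\varphi^\pm\to0$ at rate $\eta$ as $\zeta\to\pm\infty$. We regard $r$ and $\ee^{\ii\Phi}$ as elements of $\XX$, with far fields $r^\pm$ and $\ee^{\ii(\psi^\pm\zeta+\varphi^\pm)}$. Then $\|\dot\Phi-\Im\Lambda^*(r)\|\le C\varrho$.

The unknown is $\mathsf x=(\phi,a,\Delta,b)$. Here $(\phi,a,\Delta)$ is as in Lemma \ref{lem:linear}, extended by zero to $j\notin J$, and $b_j\in X$ has frequencies in $S_j\setminus\{0\}$. We use the norm
\[
\|\mathsf x\|=|\phi|+\|a\|+\|\dot a\|+|\Delta|+\delta^{-1/4}\|b\|_1
\]
and restrict to $\|\mathsf x\|\le1$. We set
\begin{gather*}
z=\ee^{\ii\Phi}\Big(r+\Ecal\big(r^-(\ee^{\ii\phi^-}-1),\,r^+(\ee^{\ii\phi^+}-1)\big)+a\Big),\qquad \Xi^\pm=A^\pm[\varphi^\pm+\phi^\pm]-z^\pm,\\
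A=z+\Ecal(\Xi^-,\Xi^+)+b .
\end{gather*}
By \eqref{eq:far}, the functions $\Xi^\pm$ and $\partial_\phi\Xi^\pm$ are $\Ocal(\varrho)$, and their gradients are $\Ocal(\eps^2)$. Hence $A$ is bounded and Lipschitz in $\mathsf x$ with respect to $\|\cdot\|_1$, uniformly in the parameters. Moreover,
\begin{equation}\label{eq:grad}
\|\nabla A\|\le C\eps^2+\eps\delta^{3/4}\|\mathsf x\|.
\end{equation}

\emph{Step 3: the residual.} The far fields of $A$ are the exact solutions from Step 1. Therefore $Z=\Tcal A-\Vcal(A)-\Rcal(A)$ lies in $X$, so that $Z=\Pcal Z$. The frequencies of $Z_j$ lie in $S_j$. Using $\Pcal\Tcal\Ecal(\Xi^-,\Xi^+)=\dot\chi_-\Xi^-+\dot\chi_+\Xi^+$, we find
\[
Z=\Pcal[\dot z-\Vcal^*(z)]+\Tcal b+\dot\chi_-\Xi^-+\dot\chi_+\Xi^+-\Pcal[\Vcal(A)-\Vcal^*(z)]-\Pcal\Rcal(A).
\]
The first term equals $\ee^{\ii\Phi}\Lcal n[\phi,a]$ up to two errors. One is at least quadratic in $(\phi,a)$, and the other is a multiple of $\dot\Phi-\Im\Lambda^*(r)$. The coefficients of $\Vcal-\Vcal^*$ are $\Ocal(\varrho)$, and $A-z$ is $\Ocal(\delta^{1/4})$ together with its Lipschitz constant. Combining this with \eqref{eq:R} and \eqref{eq:grad}, we obtain
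\[
Z=\ee^{\ii\Phi}\Lcal n[\phi,a]+\Tcal b+\Scal(\mathsf x),\qquad\|\Scal(0)\|\le C\varrho ,
\]
where $\Scal$ has Lipschitz constant at most $C(\delta^{1/4}+R)$ on the ball $\|\mathsf x\|\le R$.

\emph{Step 4: contraction.} We solve
\begin{equation}\label{eq:Z}
Z=\Delta\,\ee^{\ii\Phi}\mathsf v .
\end{equation}
Separating the temporal mean from the other frequencies, we see that \eqref{eq:Z} is equivalent to
\[
\Lcal n[\phi,a]-\Delta\mathsf v=-\ee^{-\ii\Phi}\langle\Scal(\mathsf x)\rangle,\qquad b=-\Kcal\Scal(\mathsf x).
\]
The components $j\notin J$ have no mean, so they enter only the second equation. By Lemmas \ref{lem:sidebands} and \ref{lem:linear}, this is a fixed point problem for a contraction on a ball $\|\mathsf x\|\le C\varrho$, provided that $\delta_0$ is small.

If $\Delta=0$, then $A$ solves \eqref{eq:reduced}, and $W=\Psi_1(A,\theta)+\eps V\in\XX$ solves \eqref{eq:W}. The far fields of $W$ are the patterns from Step 1, and $\sup|A-r\ee^{\ii\Phi}|\le C\varrho$. So $\eps W$ is the required front. This completes case (T).

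\emph{Step 5: the splitting.} Consider case (S) with $c=c^*$. By \eqref{eq:far}, we have $\|A-\langle A\rangle\|\le C(\eps^2+\delta^{1/4}\varrho)$. We take the mean of \eqref{eq:Z} and use \eqref{eq:R} and \eqref{eq:grad}. This gives, uniformly in $\zeta$,
\[
\partial_\zeta\langle A\rangle=\Vcal(\langle A\rangle)+\Delta\ee^{\ii\Phi}\mathsf v+\Ocal(\eps+\delta^{1/4}\varrho).
\]
Write $\langle A\rangle=\ee^{\ii\Phi}(r+n)$, so that $n=\Ocal(\varrho)$. After multiplication by $\ee^{-\ii\Phi}$, the real part of the last equation reads
\[
(\Lcal_0\Re n)_j=-c_j^{-1}(\mu_j-\mu_j^*)r_j+\Delta\mathsf v_j+\Ocal(\eps+\delta^{1/4}\varrho).
\]
Integration against $\mathsf w$ yields \eqref{eq:melnikov}.

To prove continuity, let admissible $(K,\Omega)$ converge. The functions $a$ and $b$ are bounded in $C^1$. The functions $V$ are equicontinuous, because $G$ has a fixed integrable kernel. Along a subsequence, $\phi$ and $\Delta$ converge, and $a$, $b$ and $V$ converge locally uniformly. The operator $M$ is fixed, the patterns depend continuously on $K$, and $\Tcal$ acts on a bounded number of temporal modes. By dominated convergence, the limit satisfies \eqref{eq:V} and \eqref{eq:Z} for the limiting parameters. It obeys the same bounds and the linear conditions from Lemma \ref{lem:linear}, so it is the unique fixed point. Hence $\Delta$ is continuous.
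\end{proof}

\section{Global modulating fronts in the pattern-forming system}\label{sec:fronts}

It remains to find admissible parameters. The following lemma does this for irrational frequency ratios.

\begin{lemma}\label{lem:dirichlet}
Let $J=\{1,2\}$ and $c=c^*$ with $c^*/c_d\notin\mathbb Q$, and let $\delta>0$. For all small $\eps$ there are integers $m$ and $1\le N\le|c|\delta/(2\eps)$ with the following property. If $K_1=K_1^*$, $\Omega=|\Omega_1|/N$ and $K_2$ is defined by
\begin{equation}\label{eq:lock}
\omega_2(k_2)=\frac mN\,\omega_1(k_1),
\end{equation}
then the parameters are $\delta$-admissible. Moreover, $|K_2-K_2^*|\le C/(\delta N)$ and $N\to\infty$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $\Theta_\eps=\omega_2(1+\eps K_2^*)/\omega_1(1+\eps K_1^*)$ and $Q=|c|\delta/(2\eps)$. Dirichlet's approximation theorem gives integers $m$ and $1\le N\le Q$ with
\begin{equation}\label{eq:dirichlet}
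\Big|\Theta_\eps-\frac mN\Big|\le\frac1{NQ}=\frac{2\eps}{|c|\delta N}.
\end{equation}
As $\eps\to0$, the fractions $m/N$ converge to the irrational number $\Theta_0=1-c_d/c$. Hence $N\to\infty$. Since $\omega_2'(1)=c_2\ne0$, equation \eqref{eq:lock} has a solution $k_2$ near $1$, and \eqref{eq:dirichlet} gives the bound on $K_2$. Finally, $\Omega_1,\Omega_2\in\Omega\Z$ and $\Omega\ge2k_1\eps/\delta\ge\eps/\delta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $c^*\notin\{0,c_g\}$, and let $r$ be a heteroclinic orbit of \eqref{eq:radii-intro} with $c=c^*$ that connects two hyperbolic equilibria in $[0,\infty)^2$. Then, for all sufficiently small $\eps>0$, the system \eqref{eq:model} has an exact front along $r$ with speed $c=c^*+o(1)$, wave numbers $k_j=1+o(\eps)$ and accuracy $o(1)$. More precisely, the front can be chosen as follows.
\begin{enumerate}[label=(\roman*)]
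\item If the equilibria are not both saddles, then $c=c^*$. For almost every $c^*$ the accuracy is $\Ocal(\eps)$. If $c^*/c_d$ is rational or badly approximable, then the accuracy is $\Ocal(\eps)$ and $k_j=1+\Ocal(\eps^2)$.
\item If $r$ lies on the $r_j$-axis, then $k_1=k_2=1$ and the accuracy is $\Ocal(\eps)$. In the co-moving frame, the front has the temporal period of its non-trivial asymptotic state. The speed is $c=c^*$, unless
\begin{equation}\label{eq:resonance}
c_d\in c^*\Z\quad(j=1),\qquad\text{respectively}\qquad c_d\in(c^*-c_d)\Z\quad(j=2),
\end{equation}
in which case it is $c=c^*+\Ocal(\eps)$.
\item In the remaining case, $r$ is the saddle connection \eqref{eq:saddle} between $ST_A$ and $ST_B$. The front then joins a Turing pattern and a Turing--Hopf wavetrain, and its speed is $c_g\tau_1/(\tau_1+\tau_2)+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We apply case (T) of Theorem \ref{thm:persistence} with $J=\{1,2\}$, $K^*=0$, $c=c^*$ and $\delta=\delta_0$. If $\Theta_0=1-c_d/c$ is a fraction $m/N$, then $K=0$ and $\Omega=|c|/N$ are admissible for small $\eps$, and $\varrho=\eps$. Otherwise Lemma \ref{lem:dirichlet} gives admissible parameters with $K_1=0$ and $K_2=\Ocal(1/N)=o(1)$. In this case $\varrho=\eps+4K_2^2$.

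For almost every $c^*$ there is a $C$ such that $|\Theta_0-m/N|\ge N^{-3}/C$ for all fractions. Then \eqref{eq:dirichlet} gives $N^{-2}\le C\eps$, so that $\varrho=\Ocal(\eps)$. If $c^*/c_d$ is badly approximable, then so is $\Theta_0$. The same argument with the exponent $2$ now gives $N^{-1}\le C\eps$, and hence $K_2=\Ocal(\eps)$.

(ii) We use case (T) with $J=\{j\}$, $K=K^*=0$ and $\Omega=|\omega_j(1)|$. The frequency of the other mode is $\omega_j(1)\pm c_d$, so the parameters are admissible for small $\eps$ if
\[
\operatorname{dist}(c_d,\omega_j(1)\Z)\ge\eps/\delta_0 .
\]
If \eqref{eq:resonance} fails, this holds for $c=c^*$. Otherwise it holds for $c=c^*+\eps/\delta_0$. In the special case $j=2$ and $c^*=c_d$, we have $\omega_2(1)=0$ and the pattern is stationary in the co-moving frame. Then we take $\Omega=2|c_d|$ instead.

(iii) We first treat a different reference orbit. Let $K^*=(K_1^*,0)$ with small $K_1^*\neq0$, and take the saddle connection \eqref{eq:saddle} for this $K^*$. Assume that its speed $\hat c$ satisfies $\hat c/c_d\notin\mathbb Q$, and set $c=\hat c$.

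Let $\delta'>0$ be small. We keep the integers $m,N$ from Lemma \ref{lem:dirichlet} fixed and let $K_1$ vary in $[K_1^*-\delta',K_1^*+\delta']$. We define $K_2$ by \eqref{eq:lock} and set $\Omega=|\Omega_1|/N$. Then $|K_2|\le C_1\delta'+o(1)$ as $\eps\to0$, where $C_1$ depends only on $\hat c$ and $c_d$. If the lemma is applied with $\delta=(C_1+2)\delta'$, all these parameters are $\delta$-admissible for small $\eps$. At the end points $K_1=K_1^*\pm\delta'$, the estimate \eqref{eq:melnikov} gives, for small $\eps$,
\[
\Delta=\mp8\,\mathsf m_1K_1^*\,\delta'+\Ocal\big((\delta')^{5/4}\big).
\]
So $\Delta$ changes sign if $\delta'$ is small, and by continuity it has a zero. For all small $\eps$ we thus obtain an exact front along this reference orbit, with speed $\hat c$, with $|K-K^*|\le C\delta'$ and with accuracy $C\delta'$.

By Lemma \ref{lem:saddle}, there is a sequence $K_1^*\to0$ for which $\hat c/c_d$ is irrational. Along this sequence, $\hat c\to c^*$ and the orbits \eqref{eq:saddle} converge to $r$ uniformly on $\R$. For each member of the sequence we choose $\delta'$ so small that $C\delta'\le|K_1^*|$. A diagonal argument completes the proof.
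\end{proof}

\begin{remark}
The fronts of \cite{HK25} correspond to $k_j=1+\Ocal(\eps^2)$. Accuracy $\Ocal(\eps)$ means an error $\Ocal(\eps^2)$ in $(u,v)$, as in \cite[Thm.~6.4]{HK25}, but now for all times and with a small correction of the phases. The asymptotic states are translates of the solutions in Proposition \ref{prop:patterns}.
\end{remark}

\begin{remark}
Let $\alpha_j>0$, $\gamma_{jj}'<0$ and $\tau_1,\tau_2<0$, so that each pure pattern damps the other mode. Then \eqref{eq:saddle} is a saddle connection whose speed lies strictly between the two group velocities. Part (iii) thus gives an exact interface throughout this bistable regime.
\end{remark}

\section{Non-existence at a resonant speed}\label{sec:nonexistence}

We now show that the exception \eqref{eq:resonance} is necessary. Let
\begin{equation}\label{eq:example}
c_d=\alpha_1=\alpha_2=1,\qquad f=-u^3,\qquad g=-3u^2v-v^3+h(u),\qquad c=1,
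\end{equation}
where $h$ vanishes to infinite order at $0$. Then $c_1=1$ and $c_2=-2$, and for $K=0$ we have
\[
\Lambda_1=-(1-3r_1^2),\qquad\Lambda_2=\tfrac12(1-6r_1^2-3r_2^2).
\]
The $r_1$-axis contains an orbit from $ST_A=(3^{-1/2},0)$ to $T$, and both equilibria are hyperbolic saddles. The speed equals the phase velocity of the Turing--Hopf mode. So this mode is stationary in the co-moving frame, and it is forced by the temporal mean of $h(u)$.

\begin{theorem}\label{thm:nonexistence}
There are a smooth function $h$ that vanishes to infinite order at $0$, a number $\delta_1>0$ and a sequence $\eps_n\to0$ with the following property. For $\eps=\eps_n$ and $|k-1|\le\eps/10$, the system \eqref{eq:model} with \eqref{eq:example} has no solution on $\R^2$ that is $2\pi/k$-periodic in $t$ for fixed $\xi=x-t$ and satisfies
\[
u\not\equiv0,\qquad|u|\le2\eps,\qquad|v|\le\delta_1\eps,\qquad \sup_t|u|\to0\ \text{ as }\xi\to+\infty .
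\]
In particular, the conclusion of Theorem \ref{thm:main}(ii) with $c=c^*$ fails for this system.
\end{theorem}

\begin{proof}
Let $\eps$ and $\delta_1$ be small, and let $(u,v)$ be such a solution for some $h$. We apply Lemma \ref{lem:filters} with $\Omega=k_1=k$ and $k_2=1$. Then $\theta_2=\xi$, $S_1=S_2=\{0\}$ and $0.96\le\mu_1\le1$. In Steps 1 and 2, the constants do not depend on $\eps$, $\delta_1$, $h$ or the solution.

\emph{Step 1: the first component.} With $w=u/\eps$ we have
\[
w=2\Re(A\ee^{\ii\theta_1})+\eps^2G_1(w-w^3),
\]
where $A=A(\xi)$ is bounded and solves \eqref{eq:A}. We use \eqref{eq:slow} in the norms $\|w\|_{\xi_0}=\sup\ee^{-\eta_1|\xi-\xi_0|}|w|$. This gives $\|w\|_{\xi_0}\le C\|A\|_{\xi_0}$ and $\|\partial_\xi A\|_{\xi_0}\le C\eps^2\|A\|_{\xi_0}$, and therefore $\|A\|_{\xi_0}\le2|A(\xi_0)|$ for every $\xi_0$. In particular, $A$ has no zeros. By \eqref{eq:slow} and Lemma \ref{lem:filters}(ii), we obtain the pointwise estimates
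\begin{equation}\label{eq:u}
w=2\Re(A\ee^{\ii\theta_1})+\Ocal(\eps^2|A|),\qquad\dot A=-A\big(\mu_1-3|A|^2+\Ocal(\eps)\big).
\end{equation}
Differentiating the equation for $w$ shows that the first estimate may be differentiated in $t$.

Wherever $|A|\le1/10$, we have $0.9\le-\partial_\zeta\ln|A|\le1.1$. Since $A\to0$ as $\xi\to+\infty$, the set $\{|A|<1/10\}$ is a half-line. After a translation it equals $\{\zeta>0\}$.

\emph{Step 2: the second component.} We have
\[
v=2\Re(B\ee^{\ii\xi})+G_2\tilde H,\qquad\partial_\xi B=\ii\ee^{-\ii\xi}M_2\tilde H,\qquad \tilde H=\eps^2(1-3w^2)v-v^3+h(u),
\]
with a bounded function $B=B(\xi)$. Let $\|\cdot\|$ be either the supremum norm or the norm
\[
\|v\|_A=\sup_\xi|A|\,\langle|v|\rangle .
\]
By \eqref{eq:u}, the estimates \eqref{eq:slow} hold in both norms. They give
\[
\|\partial_\xi B\|+\|v-2\Re(B\ee^{\ii\xi})\|\le C\big(\eps^2\|B\|+\|h(u)\|\big).
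\]
The operator $M_2$ retains only the temporal mean, and $\langle w^2\rangle=2|A|^2+\Ocal(\eps^2)$. Lemma \ref{lem:filters}(ii) thus yields
\[
\dot B=\tfrac12(1-6|A|^2)B+R,\qquad\|R\|\le C\big((\delta_1^2+\eps^2)\|B\|+\eps^{-2}\|h(u)\|\big).
\]
With \eqref{eq:u}, it follows that $\partial_\zeta(AB)=(\frac12-\mu_1+\Ocal(\eps))AB+AR$. The coefficient has real part below $-0.4$, so integration from $-\infty$ gives $\|B\|_A\le3\|R\|_A$. On $\zeta\le0$ we have $|B|\le10\|B\|_A$. On $\zeta\ge0$ we integrate the equation for $B$ from $+\infty$ and obtain $|B|\le3\|R\|_\infty$. For small $\delta_1$ and $\eps$, we conclude that
\begin{equation}\label{eq:v}
\|v\|_A\le C\eps^{-2}\|h(u)\|_A,\qquad\|v\|_\infty\le C\eps^{-2}\|h(u)\|_\infty .
\end{equation}

\emph{Step 3: an obstruction for fixed $\eps$.} From now on, constants may depend on $\eps$. Choose $h_0\in C_c^\infty(1,1+\eps^2/4)$ with $h_0\ge0$ and $h_0\not\equiv0$. We claim that there is an $s_*>0$ such that no solution exists if
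\begin{equation}\label{eq:h}
0<\tau\le s\le s_*\qquad\text{and}\qquad|h(u)-\tau h_0(u/s)|\le\tau s\quad\text{for }|u|\le2\eps .
\end{equation}
Otherwise there is a sequence of such data and solutions with $s\to0$.

By \eqref{eq:u} and its $t$-derivative, the set of $t$ in one period with $|u|\le2s$ has measure at most $Cs/|A|$. Hence
\begin{equation}\label{eq:measure}
\langle h_0(u/s)\rangle\le C\min\{1,s/|A|\},
\end{equation}
and \eqref{eq:v} gives $\|v\|_A\le C\tau s$ and $\|v\|_\infty\le C\tau$.

Let $\kappa$ be the root of $p_2(0,\kappa)=\eps^2$ near $1$. Then $|\ee^{-\ii\kappa\xi}|=\ee^{-\nu\zeta}$ with $\nu=\frac12+\Ocal(\eps^2)$. We multiply the averaged equation
\[
\big(p_2(0,D_\xi)-\eps^2\big)\langle v\rangle=\langle h(u)-3u^2v-v^3\rangle
\]
by $\chi_+(\zeta-1)\ee^{-\ii\kappa\xi}$ and integrate. After integration by parts, the left-hand side involves $\langle v\rangle$ only on $0\le\zeta\le2$, so it is $\Ocal(\tau s)$. Also $\langle|3u^2v+v^3|\rangle\le C\tau s$. Therefore
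\begin{equation}\label{eq:obstruction}
\int_\R\chi_+(\zeta-1)\,\ee^{-\ii\kappa\xi}\,\langle h_0(u/s)\rangle\dd\xi=\Ocal(s).
\end{equation}

Define $\xi_s$ by $\eps|A(\xi_s)|=s$. By Step 1, $\xi_s\to\infty$ and $|\ee^{-\ii\kappa\xi_s}|\ge s^{2/3}/C$. The functions $u(t,\xi_s+\xi)/s$ are bounded by $3\ee^{C_0|\zeta|}$, with $C_0$ independent of $\eps$. By parabolic regularity, a subsequence converges locally uniformly to a time-periodic solution $u_\infty\ne0$ of $p_1(D)u_\infty=\eps^2u_\infty$, with $k$ replaced by its limit.

Each temporal mode of $u_\infty$ solves an ordinary differential equation with constant coefficients. The growth bound only allows the two simple roots near $\pm\ell_1^0$. Hence
\[
u_\infty=a\,\ee^{-\lambda\zeta}\cos(kt+\vartheta(\xi)),\qquad a>0,\quad0.9\le\lambda\le1.1,
\]
with an affine function $\vartheta$.

We substitute $\xi\mapsto\xi_s+\xi$ in \eqref{eq:obstruction} and divide by $\ee^{-\ii\kappa\xi_s}$. The right-hand side is then $\Ocal(s^{1/3})$. By \eqref{eq:measure}, the integrand is dominated by $C\ee^{-\nu\zeta}$ for $\zeta\ge0$ and by $C\ee^{-(0.9-\nu)|\zeta|}$ for $\zeta\le0$. In the limit we obtain
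\[
\int_\R\ee^{-\ii\kappa\xi}\langle h_0(u_\infty)\rangle\dd\xi=0 .
\]
Put $z=\ii\kappa/(\lambda\eps^2)$, so that $0<\Re z<1$ and $|z|\le2\eps^{-2}$. The substitution $X=a\ee^{-\lambda\zeta}\cos t$ shows that the last integral is a non-zero multiple of
\[
\int_{-\pi/2}^{\pi/2}(\cos t)^{-z}\dd t\ \int_0^\infty X^{z-1}h_0(X)\dd X .
\]
The first factor equals $\sqrt\pi\,\Gamma(\frac{1-z}2)/\Gamma(1-\frac z2)\neq0$. The second factor has positive real part, because $|\Im z\,\ln X|\le\frac12$ on the support of $h_0$. This contradiction proves the claim.

\emph{Step 4: construction of $h$.} We choose $\eps_n$, $s_n$ and $\tau_n$ inductively. Let $h_{0,n}$ and $s_{*,n}$ be given by Step 3 for $\eps_n$, and let $h_n=\tau_nh_{0,n}(\cdot/s_n)$. We require that $\tau_n\le s_n\le\min\{s_{*,n},\eps_n\}$, that $2\eps_{n+1}<s_n$ and that
\[
\|h_n\|_{C^n}\le2^{-n}\min\{1,\tau_1s_1,\dots,\tau_{n-1}s_{n-1}\}.
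\]
Then $h=\sum_nh_n$ is smooth and vanishes for $u\le0$. On $|u|\le2\eps_n$, the terms $h_m$ with $m<n$ vanish, and those with $m>n$ sum to at most $\tau_ns_n$. So \eqref{eq:h} holds for every $\eps_n$, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the pattern interfaces predicted by the radii system exist for all times whenever their end states are hyperbolic. We close with the questions that this paper does not answer.

\runin{Quasi-periodic fronts}
For orbits off the axes, we choose the frequencies to be commensurate. Theorem \ref{thm:persistence} allows every admissible choice. It does not cover prescribed incommensurate frequencies, for which Lemma \ref{lem:sidebands} is not available. We expect that existence then depends on the sideband stability of the two asymptotic states.

\runin{Resonant speeds}
Theorem \ref{thm:nonexistence} concerns a smooth but non-analytic nonlinearity, and it excludes fronts that have the period of the pattern. We have no proof for analytic nonlinearities, where the obstruction should be exponentially small, or for fronts with longer periods.

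\runin{Critical speeds and stability}
At $c=0$ and $c=c_g$, the radii system degenerates and one amplitude equation becomes of second order. We do not treat fronts with speeds $\Ocal(\eps)$-close to these values, nor the stability of the fronts constructed here.

\end{document}
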